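\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{scenario}{Scenario}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}

\title{Networks of Queues with Random Back-Offs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study networks of queues that share a medium through queue-based random back-offs, and ask when the heavy-traffic delay has the same order as for a single node. For complete multipartite interference graphs and release probabilities that decay as a power of the queue length, we determine the exact order of the mean stationary queue length, for every power and every load profile. With $m$ bottleneck nodes in each part and power $\beta$, the order is $(1-\rho)^{-\alpha}$ with $\alpha=\max\{1/\beta,\min\{2,1+(m-1)\beta\}\}$. Optimizing over all monotone release rules, with bounded activation rates, yields a trichotomy. The best possible exponent is (i)~one, (ii)~the golden ratio, or (iii)~two, according as the largest number of bottleneck nodes in a part is one, two, or at least three. For arbitrary graphs we prove that no such rule attains the single-node order $1/(1-\rho)$ once two critically loaded cliques overlap.
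\end{abstract}

\section{Introduction}

We study a network of queues that compete for a shared medium. An interference graph specifies which nodes cannot transmit together. A node with packets waits until its neighbors are silent and starts to transmit after a random back-off time. After each transmission it releases the medium with a probability $\psi(q)$ that depends only on the number $q$ of packets it has left.

For a single node this is a vacation queue, which was analyzed by Bouman, Borst, Boxma and van Leeuwaarden~\cite{BBBL}. For $\psi(q)=(1+q)^{-\beta}$ their results give a queue length of order $(1-\rho)^{-\max\{1,1/\beta\}}$ as the load $\rho$ tends to one. A sufficiently aggressive node thus has the same order of delay as a queue without back-offs. They closed by asking when a network performs about as well as the single node. We answer this question, at the level of orders of magnitude, for all complete multipartite graphs, and we find a general obstruction for arbitrary graphs.

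In a complete multipartite graph two nodes interfere precisely when they lie in different parts. Call a node a \emph{bottleneck} if it has the largest load in its part. Our main result, Theorem~\ref{main}, gives the mean stationary queue length up to constant factors. It covers all part sizes, all load profiles and all powers, which may differ between the parts. If every part has $m$ bottlenecks and power $\beta$, the order is $(1-\rho)^{-\alpha}$ with
\begin{equation}\label{sym}
\alpha=\max\Big\{\frac1\beta,\ \min\{2,\,1+(m-1)\beta\}\Big\}.
\end{equation}

The first term is the cost of back-off time, as for a single node. The second is the cost of handing over the medium, and may be understood as follows. The queue lengths of the bottlenecks in one part differ by amounts of order $1/(1-\rho)$. Once the shortest queue has emptied, the other $m-1$ keep the medium until they happen to back off together or have emptied too. These events take times of order $(1-\rho)^{-(m-1)\beta}$ and $1/(1-\rho)$, respectively. The network can afford to lose only a fraction $1-\rho$ of the time, so hand-overs must be rare and queues must be long.

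Raising $\beta$ lowers the first cost and raises the second. We show that no other shape of $\psi(\cdot)$ resolves this conflict. Over all monotone rules, chosen separately for each node, the best exponent is $1$, $(1+\sqrt5)/2$ or $2$, according as the largest number of bottlenecks in a part is one, two, or more (Theorem~\ref{optimal}). In the middle case the best rules are only moderately aggressive.

The cost of hand-overs is not special to multipartite graphs. If all nodes use the same rule, then every connected graph other than a complete one has a load profile for which the exponent is at least two (Theorem~\ref{common}). For any graph and any given load profile, the order $1/(1-\rho)$ is out of reach unless the load can be carried by efficient schedules that are linked through exchanges of one node at a time (Theorem~\ref{general}). This excludes, for instance, all uniformly loaded grids, even rings and trees with at least three nodes.

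The model is the standard description of queue-based CSMA in wireless networks. Suitably cautious versions of CSMA achieve the full capacity region \cite{JW,RSS,SS}, but have long delays: the lower bound $\alpha\ge1/\beta$ and its analogue for other rules are due to \cite{BBBL,BBL}. Aggressive versions can be unstable on some graphs~\cite{GBW}. On complete graphs, a process-level heavy-traffic limit for $\beta<1/2$ was proved in~\cite{CBMSW}. Transition times on complete bipartite graphs, starting from long queues, were studied in~\cite{BHNS}.

The closest earlier work is that of Simatos, Bouman and Borst~\cite{SBB}, who discovered the cost of hand-overs and named it \emph{lingering}. They used a slotted model with two symmetric groups of $m\ge2$ queues and back-offs of zero length. They proved $\alpha=2$ for $\beta=\infty$ and supported $\alpha=2$ for $1<\beta<\infty$ by partial arguments and simulation. They left the existence and the form of the exponent for $\beta\le1$ open, and their simulations suggested that it does not depend on $m$. We work in the continuous-time model that theirs was designed to simplify. There, \eqref{sym} confirms their prediction for $\beta>1$, settles the range $\beta\le1$, and shows that $m$ does matter when $1/2<\beta<1$. Our upper bound starts from the fluid Lyapunov function of \cite{FPR,GBW}, the sum over the parts of the longest queue. As in~\cite{CBMSW}, we add correction terms that solve Poisson equations. Our lower bound uses the principle from~\cite{BBL} that slow switching forces long queues.

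Section~\ref{model} describes the model, and Section~\ref{balance} collects balance relations and estimates on holding times. Lower and upper bounds are derived in Section~\ref{bounds} and turned into heavy-traffic results in Section~\ref{HT}. Section~\ref{concl} concludes, and Appendix~\ref{app} contains the proofs of four technical lemmas.

\section{Model description}\label{model}

The interference graph has node set $V$, with $|V|=n$. Packets arrive at node $i$ as a Poisson process of rate $\lambda_i$, and transmission times are exponential with mean one. Let $L_i(t)$ be the number of packets at node $i$, let $|L|=\sum_iL_i$, and let $\sigma_i(t)\in\{0,1\}$ indicate whether node $i$ is active. An inactive node without active neighbors activates at rate $f_i(L_i)$, where $f_i(0)=0$. After a transmission that leaves $q$ packets behind, node $i$ releases the medium with probability $\psi_i(q)$, where $\psi_i(0)=1$, and otherwise continues. The functions $f_i$ and $\psi_i$ do not depend on the load. We consider a general class of rules and a subclass.

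\begin{scenario}\label{s1}
Each $\psi_i(\cdot)$ is nonincreasing, and $0<\nu_0\le f_i(q)\le\nu_1<\infty$ for all $q\ge1$.
\end{scenario}

\begin{scenario}\label{s2}
The graph is complete multipartite with parts $V_1,\dots,V_K$, $K\ge2$. For $i\in V_k$ we have $\psi_i(q)=(1+q)^{-\beta_k}$ with $0<\beta_k<\infty$, and $f_i(q)=\nu$ for $q\ge1$.
\end{scenario}

The capacity region is the convex hull of the incidence vectors of the independent sets. We fix a \emph{load profile} $\theta$ with positive entries, such that $\theta$ lies in this region and $r\theta$ does not for $r>1$. We take $\lambda=\rho\theta$ with $1/2\le\rho<1$, and write $\eps=1-\rho$. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $\eps$. We write $a\asymp b$ if $cb\le a\le Cb$ for all small $\eps$.

The process $(L,\sigma)$ is an irreducible Markov chain with bounded rates. We call it stable if it is positive recurrent. The symbols $\PP$ and $\E$ refer to the stationary process, and $\PP_\xi$ and $\E_\xi$ to the process started in state $\xi$. For an unstable system we set $\E|L|=\infty$. By Little's law the mean delay has the same order as $\E|L|$.

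Denote the generator by $\A$, and let $\Gamma F=\A(F^2)-2F\A F$ be the sum over all transitions of the rate times the squared jump of $F$. In a stable system $\E\A F=0$ whenever $F$ has bounded jumps, by truncation and dominated convergence. We also use the following form of Foster's criterion \cite[Chapter 14]{MT}. If $F\ge0$ and $\A F\le g_2-g_1$, where $g_2$ is bounded, $g_1\ge0$ and $g_1\to\infty$ as $|L|\to\infty$, then the system is stable and $\E g_1\le\E g_2$.

For a complete multipartite graph we need some more notation. Let $\rho_k=\max_{i\in V_k}\lambda_i$, so that $\sum_k\rho_k=\rho$. Let $M_k=\{i\in V_k:\lambda_i=\rho_k\}$ be the set of bottlenecks of part $k$, and $m_k=|M_k|$. Define
\[
y_k=\max_{i\in M_k}L_i,\qquad y_k'=\max_{i\in V_k\setminus M_k}L_i,\qquad
B_k=\prod_{j\notin V_k}(1-\sigma_j),\qquad Z=\prod_{j\in V}(1-\sigma_j),
\]
with $y_k'=0$ if $V_k=M_k$. Thus $B_k$ indicates that part $k$ is not blocked, and $\sum_kB_k\ge1$. The medium can pass to another part only through a state with $Z=1$. We call such states \emph{silent}, and put $\zeta=\inf\{t\ge0:Z(t)=1\}$. When $k$ is fixed we write $m$, $\beta$ and $\psi$ for $m_k$, $\beta_k$ and $(1+\cdot)^{-\beta_k}$.

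\section{Balance relations and holding times}\label{balance}

For a nonzero vector $\gamma\ge0$ of node weights, let $\gamma^*$ be the maximum weight of an independent set. We call $\gamma$ \emph{tight} if $\gamma\cdot\theta=\gamma^*$. The first lemma is the flow-balance argument of \cite{BBBL,BBL}.

\begin{lemma}\label{flow}
For a stable system in {\rm Scenario~\ref{s1}}, $\PP\{\sigma_i=1\}=\lambda_i$ for all $i$. If $\gamma$ is tight, then $\PP\{\gamma\cdot\sigma<\gamma^*\}\le C\eps$. Moreover, every node with $\gamma_i>0$ has a long-run activation rate of at most $C\eps$ and satisfies
\begin{equation}\label{psibal}
\E\psi_i(L_i)\le C\eps .
\end{equation}
\end{lemma}
\begin{proof}
The first claim is $\E\A L_i=0$. It gives $\E[\gamma^*-\gamma\cdot\sigma]=\eps\gamma^*$, and the second claim follows because $\sigma$ takes finitely many values. A node with $\gamma_i>0$ can only activate when $\gamma\cdot\sigma<\gamma^*$. Its activations and releases have the same long-run rate, and by level crossing the release rate is $\lambda_i\E\psi_i(L_i)$.
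\end{proof}

From here until Theorem~\ref{common} the graph is complete multipartite. Choosing one bottleneck from each part gives a clique with load $\rho$, which has no active node with probability $\eps$. So \eqref{psibal} holds for all bottlenecks, and
\begin{equation}\label{idle}
\E Z\le\E[B_k(1-\sigma_i)]\le\eps\quad(i\in M_k),\qquad \E B_k\ge\rho_k .
\end{equation}

\subsection{General rules}

Two simple estimates control the silent states. For $X\subseteq M_k$ let $F_X=\prod_{j\in X}(1-\sigma_j)$. Let $x\ge0$ be an integer and $\eta=\max_{j\in M_k}\psi_j(x)$. If $X$ is nonempty and $L_j>x$ for all $j\in X$, then counting activations and releases gives
\begin{equation}\label{flux}
\A F_X\le B_k\Big(-\nu_0F_X+\eta\sum_{j\in X}F_{X\setminus\{j\}}\Big).
\end{equation}

\begin{lemma}\label{kill}
For {\rm Scenario~\ref{s1}} and every initial state $\xi$,
\[
\E_\xi\int_0^\zeta B_k\prod_{i\in V_k}\psi_i(L_i)\,dt\le C .
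\]
\end{lemma}
\begin{proof}
Suppose that $t<\zeta$ and $B_k(t)=1$. With conditional probability at least $c\prod_{i\in V_k}\psi_i(L_i(t))$, no arrival or activation occurs in $[t,t+1]$, and every active node completes one transmission and releases. Then $\zeta\le t+1$. Now integrate over $t$ and use $\int_0^\infty\PP_\xi\{t<\zeta\le t+1\}\,dt\le1$.
\end{proof}

\subsection{Power rules}

In Scenario~\ref{s2} it is convenient to add the cost of a pending back-off to the queue length. For $i\in V_k$ put
\[
u_i=L_i+\frac{1-\sigma_i}{\nu+\psi(L_i)},\qquad w(q)=\frac{\psi(q)}{\nu+\psi(q)} .
\]
Then
\begin{equation}\label{udrift}
\A u_i=\lambda_i-B_k+B_kw(L_i)+e_i,\qquad 0\le e_i\le C(1+L_i)^{-1-\beta}.
\end{equation}
Indeed, with $q=L_i$, direct calculation gives $e_i=w(q-1)-w(q)$ if node $i$ is active, and $e_i=\lambda_i(w(q)-w(q+1))/\nu+B_k(1-w(0))\ind{q=0}$ otherwise. In particular, $\A u_i\le\lambda_i-B_k+C\psi(L_i)$.

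We also need a smoothed maximum~\cite{Nes}. For $h>0$ and a real vector $x$, let $\Phi_h(x)$ be the maximum of $p\cdot x-\frac h2\|p\|_2^2$ over probability vectors $p$. The maximizer $p=p(x)$ is the projection of $x/h$ on the simplex. It has the form $p_i=(x_i-a)^+/h$ for some real $a$, it is the gradient of $\Phi_h$, and it is Lipschitz with constant $1/h$. Hence
\begin{equation}\label{soft1}
\max_jx_j-h/2\le\Phi_h(x)\le\max_jx_j,\qquad p_i>0\ \Rightarrow\ x_i\ge\max_jx_j-h .
\end{equation}
If the $x_i$ are functions of the state whose jumps are bounded by a constant, then
\begin{equation}\label{soft2}
\A\Phi_h(x)\le\sum_ip_i\A x_i+C/h .
\end{equation}

The next two lemmas are proved in Appendix~\ref{app}. The first says that the bottlenecks gain on the other nodes of their part, except when the part is unblocked and those other nodes are nearly empty.

\begin{lemma}\label{light}
For {\rm Scenario~\ref{s2}} there are constants $b,c_0>0$ and functions $z_i$, $i\in M_k$, such that, with $R_k=B_k\ind{y_k'\le b}$,
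\[
|z_i-(L_i-y_k')|\le C,\qquad \A z_i\ge c_0-R_k .
\]
In particular, $\E R_k\ge c_0$ if the system is stable.
\end{lemma}

\begin{lemma}\label{hold}
For {\rm Scenario~\ref{s2}} and every initial state $\xi$,

{\rm (i)} $\E_\xi\int_0^\zeta R_k\prod_{i\in M_k}\psi(L_i)\,dt\le C$.

{\rm (ii)} $\E_\xi\int_0^\zeta R_k\ind{y_k\le r}\,dt\le Cr$ for all $r\ge1$.

{\rm (iii)} If in state $\xi$ every node of $M_k$ is active and has at least $x\ge4$ packets, then
\[
\PP_\xi\{\zeta>c\min\{x,x^{m\beta}\}\}\ge1/2.
\]
\end{lemma}

\section{Bounds}\label{bounds}

For Scenario~\ref{s2} define
\begin{equation}\label{tau}
\tau_k=\max\big\{\min\{m_k,1/\beta_k\},\ \min\{2,1+(m_k-1)\beta_k\}\big\}\ge1
\end{equation}
and
\begin{equation}\label{TN}
T=\eps^{-\max_k\tau_k},\qquad N=\max\Big\{T,\ \max_kT^{1/(m_k\beta_k)}\Big\}.
\end{equation}
One may think of $T$ as the time between hand-overs. In this section we bound $\E|L|$ from below and above by multiples of $N$.

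\subsection{Lower bounds}

Throughout this subsection the system is stable. We first show that silent states are rare while all but one of the bottlenecks of some part have long queues.

\begin{lemma}\label{rare}
For {\rm Scenario~\ref{s1}}, fix $k$ and an integer $x\ge0$, and let $\eta=\max_{j\in M_k}\psi_j(x)$. For $i\in M_k$ let $\kappa_i$ be the first time that some node of $M_k\setminus\{i\}$ has at most $x$ packets, and let $\kappa=\max_i\kappa_i$. If $t\eps\eta^{m-1}\le1$, then for every integer $J\ge1$,
\[
\PP\{\zeta\le t/J\}\le\eps+\PP\{\kappa\le t\}+C/J .
\]
\end{lemma}
\begin{proof}
Fix $i\in M_k$. While node $i$ is active, it evolves independently of the rest of the network. Let $\chi$ be its remaining activity time, which is zero if it is inactive, and let $\omega(\xi)=\E_\xi e^{-\nu_0\chi/2}$. This function depends only on $(L_i,\sigma_i)$. It satisfies $\A\omega=\frac{\nu_0}2\omega$ if $\sigma_i=1$, and $-\nu_1B_k\le\A\omega\le0$ if $\sigma_i=0$. From $\E\A\omega=0$ and \eqref{idle} we get $\E[\sigma_i\omega]\le C\eps$, and hence
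\[
\E[B_k\omega]\le C\eps .
\]
Let $X\subseteq M_k\setminus\{i\}$ be nonempty. No transition changes both $\omega$ and $F_X$. So before time $\kappa_i$, \eqref{flux} gives
\[
\A(\omega F_X)\le B_k\omega\Big(-\frac{\nu_0}2F_X+\eta\sum_{j\in X}F_{X\setminus\{j\}}\Big).
\]
Put $\mu_X=\E\int_0^{t\wedge\kappa_i}B_k\omega F_X\,ds$. By Dynkin's formula, $\frac{\nu_0}2\mu_X\le1+\eta\sum_{j\in X}\mu_{X\setminus\{j\}}$. Since $\mu_\emptyset\le Ct\eps$ and $\eta\le1$, induction gives $\mu_X\le C(1+t\eps\eta^{|X|})$. Now $Z\le B_k\omega F_{M_k\setminus\{i\}}$, so summing over $i$ yields $\E\int_0^{t\wedge\kappa}Z\,ds\le C$.

The set of silent states is left at a rate of at most $n\nu_1$. The expected number of such exits up to time $t\wedge\kappa$ is therefore at most $C$. Divide $(0,t]$ into $J$ equal intervals. By stationarity each contains an exit with the same probability $\pi$, and $J\pi\le J\,\PP\{\kappa\le t\}+C$. Finally, $\zeta\le t/J$ implies that the first interval contains an exit or that $Z(t/J)=1$.
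\end{proof}

\begin{proposition}\label{slow}
Fix $k$ and $\delta>0$. There is a constant $c_\delta>0$ such that $\PP\{\zeta\le s\}\le\delta$ for all small $\eps$ in each of the following cases.

{\rm (i)} For {\rm Scenario~\ref{s1}}, with
$s=c_\delta\min\big\{\eps^{-2},\ \eps^{-1}\big(\max_{j\in M_k}\psi_j(\lfloor c_\delta/\eps\rfloor)\big)^{1-m}\big\}$.

{\rm (ii)} For {\rm Scenario~\ref{s2}}, with $s=c_\delta\,\eps^{-\min\{m,1/\beta\}}$.
\end{proposition}
\begin{proof}
(i) Let $i\ne j$ be in $M_k$ and $D=L_i-L_j$. By \eqref{idle}, $\E|\sigma_i-\sigma_j|\le2\eps$. For every integer $a$ we have $\A|D-a|\ge2\rho_k\ind{D=a}-|\sigma_i-\sigma_j|$. Taking expectations gives
\[
\PP\{D=a\}\le\eps/\rho_k .
\]
Moreover $\A D=\sigma_j-\sigma_i$ and $\Gamma D\le4$, so Doob's inequality gives
\[
\E\sup_{r\le t}|D(r)-D(0)|\le2\eps t+4\sqrt t .
\]
Take $x=\lfloor\delta_1/\eps\rfloor$ and $t=\min\{\delta_2\eps^{-2},\eps^{-1}\eta^{1-m}\}$, with $\delta_1,\delta_2\in(0,1)$. For small $\eps$, outside an event of probability $C(\delta_1+\sqrt{\delta_2}/\delta_1)$, all these differences exceed $2x$ in absolute value at time $0$ and move by at most $x$ up to time $t$. Then $\kappa_i>t$ for the bottleneck $i$ with the shortest initial queue. Choose $\delta_1$ small, then $\delta_2$ small, then $J$ large, and apply Lemma~\ref{rare}. We may take $c_\delta=\min\{\delta_1,\delta_2/J\}$.

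(ii) Take $x=\lfloor\delta_1\eps^{-1/\beta}\rfloor$, so that $\eta\le\delta_1^{-\beta}\eps$, and $t=\min\{\delta_2\eps^{-1/\beta},\eps^{-1}\eta^{1-m}\}$. By \eqref{psibal}, $\PP\{L_j\le2x\}\le C(\delta_1^\beta+\eps)$ for $j\in M_k$. A node completes more than $x$ transmissions by time $t$ with probability at most $t/x$. Hence $\PP\{\kappa\le t\}\le C(\delta_1^\beta+\delta_2/\delta_1)$ for small $\eps$, and we conclude as before.
\end{proof}

Rare hand-overs force long queues in two ways. A blocked part accumulates packets, and a part that keeps the medium must have small release probabilities.

\begin{proposition}\label{long}
There is a constant $\delta>0$ such that $\PP\{\zeta\le s\}\le\delta$ implies the following.

{\rm (i)} For {\rm Scenario~\ref{s1}}, $\E|L|\ge cs$.

{\rm (ii)} For {\rm Scenario~\ref{s2}} and any $k$, and for {\rm Scenario~\ref{s1}} and any $k$ with $V_k=M_k$, we have $\prod_{i\in M_k}\psi_i(r)\le C/s$ for every integer $r\ge C\,\E|L|$.
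\end{proposition}
\begin{proof}
(i) The event $\{B_1(0)=0,\ \zeta>s\}$ has probability at least $\rho_2-\delta$. On this event a node $i\in V_1$ is inactive throughout $[0,s]$. The event is independent of the arrivals at $i$ in $(0,s]$, so $\E L_i(s)\ge(\rho_2-\delta)\lambda_is$.

(ii) If $V_k=M_k$, read $R_k=B_k$. In both cases $\E R_k\ge c$, by Lemma~\ref{light} or \eqref{idle}. Take $\delta\le c/4$ and $r\ge4\E|L|/c$. For every $t\le s$ the event $\{R_k(t)=1,\ |L(t)|\le r,\ \zeta>s\}$ has probability at least $c/2$. Lemma~\ref{hold}(i), or Lemma~\ref{kill}, then gives $\frac c2s\prod_{i\in M_k}\psi_i(r)\le C$.
\end{proof}

\subsection{Upper bounds}

We now construct a Lyapunov function for Scenario~\ref{s2}. It has two technical ingredients, whose proofs are in Appendix~\ref{app}. The first modifies $u_i$ so that back-offs cost nothing unless $R_k=1$. We write $z^-=\max\{-z,0\}$.

\begin{lemma}\label{vlem}
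There are functions $v_i$, $i\in M_k$, with jumps bounded by a constant, such that

{\rm (i)} $\A v_i\le\rho_k-B_k+CR_k\psi(L_i)$.

{\rm (ii)} $c(L_i+y_k')-C\le v_i\le L_i+C(1+z_i^-)$.

{\rm (iii)} If $R_k=1$, $i,j\in M_k$ and $L_j\ge L_i$, then $v_j-v_i\ge\frac12(L_j-L_i)-C$.
\end{lemma}

The second ingredient shows that the network is rarely silent while the queues within a part are out of balance.

\begin{lemma}\label{Ylem}
Let $\Delta=\sum_k\sum_{i\in M_k}\big(z_i^-+\sum_{j\in M_k}(L_i-2L_j)^+\big)$. There is a function $Y\ge0$ with $\A Y\le C-Z\Delta$.
\end{lemma}

Define the smoothed workload
\[
W=\sum_k\Phi_h\big((v_i)_{i\in M_k}\big),
\]
and let $p_i$, $i\in M_k$, be the weights of the $k$-th term. We take $h=C/\eps$, with $C$ so large that the error terms in \eqref{soft2} add up to at most $\eps/2$. Since $\sum_k(\rho_k-B_k)\le-\eps$, Lemma~\ref{vlem}(i) gives
\begin{equation}\label{Wdrift}
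\A W\le-\frac\eps4+g,\qquad g=\sum_kg_k,\qquad
g_k=R_k\Big(C\sum_{i\in M_k}p_i\psi_i(L_i)-\frac\eps{4K}\Big)^+ .
\end{equation}
The bounded function $g$ measures the capacity that is wasted beyond what the network can afford. The exponents $\tau_k$ arise when we bound the waste between two silent states.

\begin{lemma}\label{waste}
The function $G(\xi)=\E_\xi\int_0^\zeta g\,dt$ satisfies $G\le C\eps T$.
\end{lemma}
\begin{proof}
Fix $k$ and put $\Pi=R_k\prod_{i\in M_k}\psi(L_i)$. By \eqref{soft1} and Lemma~\ref{vlem}(iii) there is an $\ell=C/\eps\ge1$ such that $R_k=1$ and $p_i>0$ imply $L_i\ge y_k-\ell$.

On the set $\{y_k\le2\ell\}$ we have
\[
g_k\le CR_k\,\psi\Big(\min_{i\in M_k}L_i\Big)\le C\min\{R_k,\ \ell^{(m-1)\beta}\Pi\}.
\]
By Lemma~\ref{hold}(i) and (ii), this set contributes at most $C\min\{\eps^{-1},\eps^{-(m-1)\beta}\}$ to $G$.

On the set $\{y_k>2\ell\}$ we have $g_k\le CR_k\psi(y_k)$, and $g_k=0$ unless $\psi(y_k)\ge c\eps$. Since $\Pi\ge R_k\psi(y_k)^m$, it follows that $g_k\le C\eps^{1-m}\Pi$. So by Lemma~\ref{hold}(i) the contribution is at most $C\eps^{1-m}$. Alternatively, by Lemma~\ref{hold}(ii) each range $r/2<y_k\le r$ contributes at most $Cr^{1-\beta}$, and only dyadic values $2\ell<r\le C\eps^{-1/\beta}$ are needed. Their sum is at most $C\eps^{1-1/\beta}$ if $\beta<1$. If $\beta\ge1$ there are boundedly many terms, and the sum is at most $C$.

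Each of the two sets thus contributes at most $C\eps^{1-\tau_k}\le C\eps T$.
\end{proof}

\begin{proposition}\label{upper}
For {\rm Scenario~\ref{s2}} the system is stable and $\E|L|\le CN$.
\end{proposition}
\begin{proof}
The idea is that each silent state costs at most $C\eps T$, which a long holding time earns back. For a constant $a_1\ge1$, to be chosen, put
\[
H(\xi)=\E_\xi\int_0^\zeta e^{-t/(a_1T)}\,dt\le a_1T,\qquad U=W+G-\frac\eps8H .
\]
Both $G$ and $H$ vanish in silent states. In the other states $\A G=-g$ and $\A H=H/(a_1T)-1\ge-1$, so that $\A U\le-\eps/8$. In silent states $\A H\ge0$, and \eqref{Wdrift}, Lemma~\ref{waste} and $\eps T\ge1$ give
\begin{equation}\label{silent}
\A U\le-\frac\eps4+C\eps T-\frac\eps8\A H ,
\end{equation}
where $C$ does not depend on $a_1$.

Call a silent state \emph{good} if, for some $k$, all nodes of $M_k$ have at least $a_2N$ packets. Given $a_1$, we choose the constant $a_2$ so large that the time in Lemma~\ref{hold}(iii), with $x=a_2N$, exceeds $a_1T$ for every $k$. This is possible by \eqref{TN}. From a good state a given node of $M_k$ activates at rate $\nu$. With probability at least $c$ the next $m_k-1$ transitions activate the other nodes of $M_k$. Hence $\A H\ge ca_1T$ in good states, with $c$ independent of $a_1$. We fix $a_1$ so large that \eqref{silent} gives $\A U\le-\eps/8$ in good states.

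In a silent state that is not good, every $M_k$ contains a node with fewer than $a_2N$ packets. By Lemma~\ref{vlem}(ii) we then have $U\le a_3N+C\Delta$ for some constant $a_3$. Put $\hat U=(U-a_3N)^+$. Using $((x+d)^+)^2\le(x^+)^2+2x^+d+d^2$, we obtain in all states
\[
\A(\hat U^2)\le2\hat U\A U+\Gamma U\le-\frac\eps4\hat U+C\eps T\,Z\Delta+\Gamma U .
\]
Adding a multiple of the function $Y$ from Lemma~\ref{Ylem} removes the middle term:
\[
\A\big(\hat U^2+C\eps T\,Y\big)\le-\frac\eps4\hat U+C\eps T+\Gamma U .
\]
For fixed $\eps$ the function $\Gamma U$ is bounded. Also $U\ge c|L|-CT$, by \eqref{soft1} and Lemma~\ref{vlem}(ii). Foster's criterion shows that the system is stable and that $\eps\,\E\hat U\le C\eps T+4\,\E\Gamma U$.

It remains to bound $\E\Gamma U$. We have $\Gamma W\le C$. Since $G$ and $H$ are bounded and vanish in silent states,
\[
\E\Gamma G=-2\E[G\A G]=2\E[Gg]\le C\eps T,\qquad \E\Gamma H=-2\E[H\A H]\le2a_1T .
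\]
Thus $\E\Gamma U\le C\eps T$, so that $\E\hat U\le CT$ and $\E|L|\le CN$.
\end{proof}

\section{Heavy-traffic results}\label{HT}

We now let $\rho\uparrow1$. The bounds of Section~\ref{bounds} match, which gives our main result.

\begin{theorem}\label{main}
For {\rm Scenario~\ref{s2}}, with $\tau_k$ as in \eqref{tau},
\[
\E|L|\asymp(1-\rho)^{-\alpha},\qquad
\alpha=\frac{\max_k\tau_k}{\min\{1,\ \min_km_k\beta_k\}} .
\]
If $m_k=m$ and $\beta_k=\beta$ for all $k$, then $\alpha$ is given by \eqref{sym}.
\end{theorem}
\begin{proof}
Note that $N=\eps^{-\alpha}$, so the upper bound is Proposition~\ref{upper}. Apply Proposition~\ref{slow} to a part with the largest $\tau_k$, using (i) or (ii) according to which term attains the maximum in \eqref{tau}. This shows that Proposition~\ref{long} applies with $s=cT$. Its first part gives $\E|L|\ge cT$. Its second part gives $(1+\E|L|)^{m_k\beta_k}\ge cT$ for every $k$. Hence $\E|L|\ge cN$ for small $\eps$.

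In the symmetric case, \eqref{sym} is immediate if $m\beta\ge1$. If $m\beta<1$, then $\tau_k=m$ and both expressions equal $1/\beta$.
\end{proof}

Only the bottlenecks affect $\alpha$. Comparing $\alpha$ with the single-node exponent answers the question from~\cite{BBBL} for this class of networks. Let $\overline m=\max_km_k$ and $\underline m=\min_km_k$, and let $\varphi=(1+\sqrt5)/2$.

\begin{corollary}
For {\rm Scenario~\ref{s2}} with $\beta_k=\beta$ for all $k$, we have $\alpha=\max\{1,1/\beta\}$ if and only if one of the following holds:

{\rm (i)} $\overline m=1$;

{\rm (ii)} $\underline m=\overline m=2$ and $\beta\le1/\varphi$;

{\rm (iii)} $\overline m\ge3$, $\beta\le1/2$, and either $\underline m=\overline m$ or $\underline m\beta\ge1$.
\end{corollary}
\begin{proof}
For $\beta\ge1$ we have $\alpha=\min\{2,\overline m\}$. For $\beta<1$, equality holds if and only if both terms in \eqref{tau}, evaluated at $\overline m$, are at most $\min\{\underline m,1/\beta\}$. For the first term this means that $\underline m=\overline m$ or $\underline m\beta\ge1$. Given this, the second term imposes no condition if $\overline m=1$, the condition $1+\beta\le1/\beta$ if $\overline m=2$, and the condition $\beta\le1/2$ if $\overline m\ge3$.
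\end{proof}

Next we show that power rules are optimal among all rules of Scenario~\ref{s1}.

\begin{theorem}\label{optimal}
For a complete multipartite graph with $K\ge2$ and any load profile, let
\[
\alpha^*=1\ \text{ if }\overline m=1,\qquad \alpha^*=\varphi\ \text{ if }\overline m=2,\qquad \alpha^*=2\ \text{ if }\overline m\ge3 .
\]
Every rule in {\rm Scenario~\ref{s1}} has $\limsup_{\rho\uparrow1}(1-\rho)^{\alpha^*}\E|L|>0$, and some rule in {\rm Scenario~\ref{s2}} has $\E|L|\asymp(1-\rho)^{-\alpha^*}$.
\end{theorem}
\begin{proof}
Suppose that $\E|L|=o(\eps^{-\alpha^*})$. For a large integer $q$ take $\eps=q^{-1/\alpha^*}$. Then $\PP\{|L|\le q\}\ge1/2$, so \eqref{psibal} gives $\psi_j(q)\le Cq^{-1/\alpha^*}$ for every bottleneck $j$. Apply Propositions~\ref{slow}(i) and~\ref{long}(i) to a part with $m_k=\overline m$. For all small $\eps$ this gives
\[
\E|L|\ge c\,\eps^{-\min\{2,\,1+(\overline m-1)/\alpha^*\}}=c\,\eps^{-\alpha^*},
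\]
where for $\overline m=2$ we used $1+1/\varphi=\varphi$. This is a contradiction.

For the second claim use Theorem~\ref{main}. If $\overline m\ne2$, take all $\beta_k=1$. If $\overline m=2$, take $\beta_k=1/\varphi$ when $m_k=2$ and $\beta_k=1$ when $m_k=1$.
\end{proof}

We now turn to arbitrary graphs. In the next theorem only, the load profile may have zero entries. Nodes without load stay empty and can be deleted.

\begin{theorem}\label{common}
For {\rm Scenario~\ref{s1}} on a connected graph that is not complete, suppose that all nodes use the same function $\psi(\cdot)$. Then there is a load profile with $\limsup_{\rho\uparrow1}(1-\rho)^2\E|L|>0$.
\end{theorem}
\begin{proof}
The graph contains an induced path with three nodes. Put $\theta_i=1/2$ on this path and $\theta_i=0$ elsewhere. The two end nodes form one part and the middle node forms another. Suppose that $\E|L|=o(\eps^{-2})$. Take $s$ as in Proposition~\ref{slow}(i), applied to the end nodes, and put $q=\lfloor c_\delta/\eps\rfloor$. By Proposition~\ref{long}(i) we have $s=o(\eps^{-2})$. Hence $s\ge q/\psi(q)$ for small $\eps$, and $q\psi(q)\to\infty$ as $q\to\infty$.

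Now apply Proposition~\ref{long}(ii) to the middle node, with $r=\lceil aq^2\rceil$ for a fixed $a>0$. For large $q$ this gives $\psi(r)\le C\psi(q)/q$, with $C$ independent of $a$. For small $a$ we obtain $r\psi(r)\le q\psi(q)$. Iterating the map $q\mapsto r$ produces an unbounded sequence along which $q\psi(q)$ is bounded, a contradiction.
\end{proof}

The exponent two cannot be raised in general, since Theorem~\ref{main} gives $\alpha\le2$ whenever all $\beta_k\ge1$.

Our last result concerns a given load profile on an arbitrary graph. Let $\gamma$ be tight and $V^*=\{i:\gamma_i>0\}$. Call an independent set $S\subseteq V^*$ \emph{efficient} if its weight is $\gamma^*$. Link two efficient sets if one arises from the other by replacing a single node, and call the resulting connected components \emph{classes}.

\begin{theorem}\label{general}
For {\rm Scenario~\ref{s1}} on any graph, suppose that for some tight $\gamma$ the restriction of $\theta$ to $V^*$ does not lie in the convex hull of any single class. Then
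\[
\lim_{\rho\uparrow1}(1-\rho)\,\E|L|=\infty .
\]
This is the case, in particular, if two distinct cliques $\mathcal C_1$ and $\mathcal C_2$ intersect and $\sum_{i\in\mathcal C_1}\theta_i=\sum_{i\in\mathcal C_2}\theta_i=1$.
\end{theorem}
\begin{proof}
We show that on the time scale $1/\eps$ two long activity periods hardly ever end together, so that the network is trapped in one class. It suffices to consider values of $\rho$ for which the system is stable. By \eqref{psibal} we may then assume that $\psi_i(q)\to0$ for all $i\in V^*$.

Given the current state, the remaining activity times of the active nodes are independent. If node $i\in V^*$ is active with $q$ packets, its remaining activity time $\chi$ has density $\E_\xi[\psi_i(L_i(s)-1)\ind{\chi>s}]$ at $s$. Before time $\chi$, the increment $L_i(s)-q$ is a difference of independent Poisson processes with rates $\lambda_i$ and $1$. Such a difference takes any given value with probability at most $C/\sqrt s$. So for every integer $x\ge1$ the density is at most $\psi_i(x)+Cx/\sqrt s$. Hence there is a function $d(s)\to0$ that bounds the density on $(s,\infty)$, uniformly in $i$, $q$ and $\rho$.

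Fix $a\ge1$ and put $t=a/\eps$. A \emph{period} is an activity period of a node of $V^*$ that meets $[0,t]$, where periods in progress at time $0$ are taken to start then. By Lemma~\ref{flow}, the number of periods and the time in $[0,t]$ with $\gamma\cdot\sigma<\gamma^*$ both have mean at most $Ca$. Choose an integer $J\ge20Ca$. Put $s_1=1$, and for $r=1,\dots,J$ define $\ell_r=J(s_r+1)$ and choose $s_{r+1}>2\ell_r$ so large that $2nJ\ell_r\,d(s_{r+1})\le1/10$. None of these numbers depends on $\eps$. By the pigeonhole principle there is an $r\le J$ for which the expected number of periods with length in $(s_r,s_{r+1}]$ is at most $1/10$. Call a period \emph{long} if its length exceeds $s_{r+1}$. For small $\eps$ each of the following events has probability at least $9/10$.
\begin{enumerate}
\item[(a)] There are at most $J$ periods, and $\gamma\cdot\sigma<\gamma^*$ for at most $J$ time units in $[0,t]$.
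\item[(b)] Every period is long or has length at most $s_r$.
\item[(c)] No two long periods end within $\ell_r$ of each other.
\item[(d)] The martingales $L_i(s)-L_i(0)-\int_0^s(\lambda_i-\sigma_i)$ stay within $t^{2/3}$ of zero on $[0,t]$.
\end{enumerate}
For (a) and (b) use Markov's inequality, and for (d) Doob's inequality. If two periods violate (c), then both are in progress when the later one starts. Conditioning on the state at that moment bounds the probability for a given pair by $2\ell_r\,d(s_{r+1})$. The expected number of such pairs in progress is at most $nJ$, which proves the claim for (c).

Assume that (a)--(d) hold. Call a time in $[0,t]$ \emph{regular} if the active nodes of $V^*$ form an efficient set and are all in long periods. By (a) and (b), the other times have total length at most $\ell_r$. Let $S$ and $S'$ be the efficient sets of two consecutive regular stretches. By (c), $|S\setminus S'|\le1$. The two sets have equal weight, and all weights in $V^*$ are positive. So either $S$ and $S'$ lie in the same class and have equal size, or $|S'|>|S|$. The class therefore changes fewer than $n$ times, and there is an interval of length at least $t/n$ whose regular times all belong to one class.

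The time average of $(\sigma_i)_{i\in V^*}$ over this interval is within $O(\ell_r/t)$ of the convex hull of that class. For small $\eps$ it is thus at distance at least $c$ from $(\lambda_i)_{i\in V^*}$, with $c$ independent of $a$. By (d) some queue changes by at least $ct$ over the interval. Since $|\lambda_i-\sigma_i|\le1$, (d) also shows that this queue exceeds $ct/2$ for at least $ct/4$ time units in $[0,t]$. Stationarity gives $t\,\E|L|\ge c't^2$, with $c'>0$ independent of $a$. Hence $\liminf\eps\,\E|L|\ge c'a$, and $a$ was arbitrary.

For the final claim let $\gamma$ be the sum of the incidence vectors of $\mathcal C_1$ and $\mathcal C_2$, which is tight with $\gamma^*=2$. An efficient set is either a single node of $\mathcal C_1\cap\mathcal C_2$ or a pair of nodes outside this intersection. No class contains both kinds, whereas $\theta$ is positive on all of $\mathcal C_1\cup\mathcal C_2$.
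\end{proof}

For example, in a connected bipartite graph with at least three nodes and $\theta_i=1/2$ for all $i$, any two adjacent edges can serve as $\mathcal C_1$ and $\mathcal C_2$.

\section{Conclusions}\label{concl}

For a single node, more aggressive back-off rules never increase the order of the delay. In a network they make it harder for several nodes to release the medium together. On complete multipartite graphs the outcome of this trade-off is set by the largest number of bottlenecks in a part.

(i) With one bottleneck per part, the network has the same order of delay as a single node. Any $\beta\ge1$ gives the order $1/(1-\rho)$, however many lighter nodes are present.

(ii) With two bottlenecks in every part, the exponent is $1/\beta$ for $\beta\le1/\varphi$, then $1+\beta$ for $1/\varphi\le\beta\le1$, and $2$ for $\beta\ge1$. Its minimum is the golden ratio, and no monotone rule with bounded activation rates does better.

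(iii) With three or more bottlenecks in some part, no such rule has an exponent below two, and any $\beta\ge1$ attains this value.

On arbitrary graphs, Theorem~\ref{general} gives only a necessary condition for the order $1/(1-\rho)$, and we do not know when it is sufficient. We have also not determined constants or limit distributions, and our proofs assume exponential transmission times and bounded activation rates. Unbounded activation rates deserve separate study, since they let a waiting part seize the medium during a very short silence.

\appendix
\section{Proofs of the technical lemmas}\label{app}

All four lemmas concern Scenario~\ref{s2}. We fix a part $k$ throughout.

\begin{proof}[Proof of Lemma~\ref{light}]
Choose $c_0>0$ such that $3c_0\le\rho_k$ and $\lambda_j\le\rho_k-3c_0$ for all $j\in V_k\setminus M_k$ and all $\rho\ge1/2$. Put
\[
\Psi=\Phi_h\big(b_0,(u_j)_{j\in V_k\setminus M_k}\big),
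\]
where $h$ is a constant so large that the error term in \eqref{soft2} is at most $c_0$. By \eqref{udrift} we can take the constant $b_0$ so large that $u_j\ge b_0-h$ implies $\A u_j\le\rho_k-2c_0-B_k$. By \eqref{soft1}, this inequality holds for every $j$ with positive weight. Also by \eqref{soft1}, the weight $p_0$ of the constant coordinate vanishes unless $y_k'\le b:=b_0+h$. Therefore
\[
\A\Psi\le(1-p_0)(\rho_k-2c_0-B_k)+c_0\le\rho_k-c_0-B_k+R_k .
\]
Put $z_i=L_i-\Psi$. We have $|\Psi-y_k'|\le C$ and $\A L_i\ge\rho_k-B_k$, which gives both inequalities. The last claim follows from $\E\A z_i=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hold}]
(i) This follows from Lemma~\ref{kill}, because $R_k=1$ implies $\psi(L_j)\ge\psi(b)$ for all $j\in V_k\setminus M_k$.

(ii) Suppose that part $k$ is active at time $0$, so that $B_k=1$ until time $\zeta$. Since $K\ge2$ we have $\rho_k\le1-c$. By \eqref{udrift}--\eqref{soft2} there are constants $h$ and $b_1$ such that, before time $\zeta$,
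\[
\A\Phi_h\big((u_i)_{i\in V_k}\big)\le-c+C\,\ind{\textstyle\max_{i\in V_k}L_i\le b_1}.
\]
By Lemma~\ref{kill}, the time before $\zeta$ during which the indicator is one has mean at most $C$. Dynkin's formula now gives $\E_\xi\zeta\le C(1+\max_{i\in V_k}L_i(0))$. Apply this at the first time that $R_k\ind{y_k\le r}=1$.

(iii) Let $\kappa$ be the first time that a node of $M_k$ has at most $\lfloor x/2\rfloor$ packets, and let $\eta=\psi(\lfloor x/2\rfloor)\le Cx^{-\beta}$. Counting transmissions gives $\PP_\xi\{\kappa\le t\}\le2mt/x$. Put $t'=t\wedge\kappa\wedge\zeta$ and $\mu_X=\E_\xi\int_0^{t'}F_X\,ds$. For nonempty $X\subseteq M_k$ we have $F_X(0)=0$, so \eqref{flux} and Dynkin's formula give
\[
\E_\xi F_X(t')+\nu\mu_X\le\eta\sum_{j\in X}\mu_{X\setminus\{j\}} .
\]
Starting from $\mu_\emptyset\le t$, induction yields $\mu_X\le Ct\eta^{|X|}$ and
\[
\PP_\xi\{\zeta\le t\wedge\kappa\}\le\E_\xi F_{M_k}(t')\le Ct\eta^m .
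\]
Take $t=c\min\{x,x^{m\beta}\}$ with $c$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{vlem}]
For a constant $a\ge1$ let $\Upsilon(z)=\int_0^z(a+s^+)^{-\beta}\,ds$. This function is increasing, concave and Lipschitz, and $\Upsilon(z)=o(z)$ as $z\to\infty$. The jumps of $z_i$ are bounded by a constant, and $|\Upsilon''|\le\beta\Upsilon'/a$. So for large $a$, Taylor's formula and Lemma~\ref{light} give
\[
\A\Upsilon(z_i)\ge\Upsilon'(z_i)(c_0/2-R_k).
\]
Since $z_i\le L_i+C$, we have $\Upsilon'(z_i)\ge c\,\psi(L_i)$. If $R_k=1$, then $|z_i-L_i|\le C$, and so also $\Upsilon'(z_i)\le C\psi(L_i)$. Define
\[
v_i=u_i-a'\Upsilon(z_i).
\]
For a large enough constant $a'$, claim (i) now follows from \eqref{udrift}.

For (ii), first let $z_i\ge0$. Then $y_k'\le L_i+C$ and $0\le a'\Upsilon(z_i)\le L_i/2+C$. If instead $z_i<0$, then $v_i=u_i+a'a^{-\beta}z_i^-$ and $|z_i^--(y_k'-L_i)|\le C$. Both bounds in (ii) follow in either case.

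For (iii), note that $R_k=1$ implies $v_i=L_i-a'\Upsilon(L_i)+O(1)$, and likewise for $j$. By concavity,
\[
a'\big(\Upsilon(L_j)-\Upsilon(L_i)\big)\le a'\Upsilon(L_j-L_i)\le\tfrac12(L_j-L_i)+C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ylem}]
Let $i\ne j$ be in $M_k$. In \eqref{udrift} we have $\lambda_i=\lambda_j$ and $(L_i-L_j)(e_i-e_j)\le L_ie_i+L_je_j\le C$. Since $|u_i-L_i|\le1/\nu$, it follows that
\[
\A(u_i-u_j)^2\le C-2B_k(L_i-L_j)\big(w(L_j)-w(L_i)\big)\le C-cB_k\psi(L_j)(L_i-2L_j)^+ .
\]
The last step uses that $w$ is decreasing and that $L_i>2L_j$ implies $\psi(L_i)\le2^{-\beta}\psi(L_j)$.

Next consider $(1-\sigma_j)(L_i-2L_j)^+$. It changes by a bounded amount in every transition except the releases and activations of node $j$. Hence
\begin{align*}
\A\big[(1-\sigma_j)(L_i-2L_j)^+\big]
&\le C+\big(C\sigma_j\psi(L_j)-\nu Z\ind{L_j\ge1}\big)(L_i-2L_j)^+\\
&\le C+\big(CB_k\psi(L_j)-\nu Z\big)(L_i-2L_j)^+ ,
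\end{align*}
where we used $\sigma_j\le B_k$ and $Z\ind{L_j=0}\le B_k\psi(L_j)$.

Finally, $R_k=1$ implies $z_i^-\le C$, so Lemma~\ref{light} gives
\[
\A(z_i^-)^2\le C+2z_i^-(R_k-c_0)\le C-2c_0z_i^- .
\]
A positive linear combination of these three kinds of functions, summed over $k$, $i$ and $j$, has the required drift.
\end{proof}

\end{document}
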